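\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FZ}{\operatorname{FZ}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Boundary corrections for the $\lambda_g\lambda_{g-2}$ pairing]
{Boundary corrections for the\\ $\lambda_g\lambda_{g-2}$ pairing on $\mathcal M_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pixton disproved Faber's Gorenstein conjecture by means of a multiple of
$\lambda_g\lambda_{g-2}$, found by computer, that vanishes on the boundary
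of $\overline{\mathcal M}_{25}$. We show in every genus that all classes of
codimension $e$ can be corrected to give such multiples in cohomology
exactly when $2e\geq g-1$, and that the result is unique when $2e\leq g-1$.
This defines a canonical symmetric pairing on $R^m(\mathcal M_{2m+1})$ and
answers a question of Pixton at the level of cohomology classes. We also
show that in large genus the $3$-spin relations on $\mathcal M_{h,1}$
certify these corrections on only a small part of the kappa polynomials of
degree $m$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Mb_{g,n}$ be the moduli stack of complex stable curves of genus $g$
with $n$ markings. It carries the cotangent classes $\psi_i$, the
Arbarello--Cornalba classes $\kappa_i$ \cite{AC}, and the Chern classes
$\lambda_i$ of the Hodge bundle $\mathbb E$. Cohomology and Chow rings have
rational coefficients, and $R^*$ is the tautological Chow ring. We write
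$\Lambda_e$ for the space of formal polynomials of degree $e$ in
$\kappa_1,\kappa_2,\dots$. Its dimension is the partition number $p(e)$.

The boundary of $\Mb_g$ is covered by the gluing maps
$$
j_0:\Mb_{g-1,2}\longrightarrow\Mb_g,\qquad
j_h:X_h=\Mb_{h,1}\times\Mb_{g-h,1}\longrightarrow\Mb_g,
\quad 1\leq h\leq g/2.
$$
Let $\psi_1,\psi_2$ be the cotangent classes of the two factors of $X_h$,
and put
$$\ve_g=\lambda_g\lambda_{g-1}.$$
The splitting of $\mathbb E$ on the boundary and Mumford's relation
$\lambda_g^2=0$ \cite{Mu} show that $\ve_g$ pulls back to zero under every
gluing map to $\Mb_g$ or $\Mb_{g,1}$. They also give
\begin{equation}\label{eqsplit}
j_0^*\lambda_g=0,\qquad
j_h^*(\lambda_g\lambda_{g-2})=\ve_h\otimes\ve_{g-h}.
\end{equation}

\subsection{Pixton's questions}
Faber \cite{Fa} conjectured that integration against $\ve_g$ defines a
perfect pairing between $R^d(\M_g)$ and $R^{g-2-d}(\M_g)$. This is true for
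$g\leq23$. The analogous statement for curves of compact type fails for
$g\geq6$, by work of Canning, Larson and Schmitt \cite{CLS}.

Pixton \cite{Pi2} recently showed that Faber's conjecture is false for
$g=25$. To prove that a class in $R^d(\M_g)$ is nonzero, he pairs it with a
class
\begin{equation}\label{eqQ}
Q=\lambda_g\lambda_{g-2}\Bigl(A+\sum_{1\leq h\leq g/2}(j_h)_*A_h\Bigr)
\end{equation}
that pulls back to zero under all gluing maps. Here $A\in\Lambda_e$ with
$$e=g-1-d,$$
and the boundary corrections $A_h$ are polynomials in kappa and psi classes.
They are found by computer, and the boundary vanishing is certified by the
$3$-spin relations on the spaces $\M_{h,1}$. In his experiments the method
detects new classes only for $d=(g-1)/2$.

Let $V_{g,d}\subseteq\Lambda_e$ be the space of polynomials $A$ that have
corrections certified in this way. Pixton notes that it contains the space
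$\FZ_g^e$ of Faber--Zagier relations of genus $g$ and degree $e$, and is
often larger. He asks the following \cite[Questions 4.1 and 4.2]{Pi2}.

\begin{enumerate}
\item[i)] Does $V_{g,d}$ have another characterization?
\item[ii)] Does $\kappa_m$ always lie in $V_{2m+1,m}$?
\item[iii)] If so, are its corrections $A_h$ unique modulo relations? Can
the resulting cycle be interpreted, or the $A_h$ be given by a formula?
\item[iv)] For $m\geq12$, does the resulting functional on $R^m(\M_{2m+1})$
lie outside the span of the $\lambda_g\lambda_{g-1}$ functionals?
\end{enumerate}

Our results concern (i) and (iii). Call a class $A\in H^{2e}(\Mb_g)$
\emph{admissible} if there are classes $A_h\in H^{2e-2}(X_h)$ for which the
class $Q$ of \eqref{eqQ} satisfies $j_h^*Q=0$ for all $0\leq h\leq g/2$.
Adopting Pixton's term, we then call $Q$ a \emph{detector} of $A$. The value
$d=(g-1)/2$ turns out to be the exact threshold for all classes to have
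detectors.

\begin{theorem}\label{exist}
Let $g\geq3$ and $0\leq e\leq g-1$. The following are equivalent.
\begin{enumerate}
\item[a)] $2e\geq g-1$.
\item[b)] Every class in $H^{2e}(\Mb_g)$ is admissible.
\item[c)] The class $\kappa_e$ is admissible.
\end{enumerate}
\end{theorem}

On the other side of the threshold, detectors are unique. At the threshold
we have both existence and uniqueness.

\begin{theorem}\label{unique}
Let $g\geq3$ and $2e\leq g-1$. An admissible class $A\in H^{2e}(\Mb_g)$ has
exactly one detector $Q(A)$, and $Q(A)$ depends only on the restriction of
$A$ to $\M_g$. If $g=2m+1$ and $e=m$, the following also hold.
\begin{enumerate}
\item[a)] The formula
$$B(A,A')=\int_{\Mb_g}Q(A)\,A'$$
defines a symmetric bilinear form on $R^m(\M_{2m+1})$, independent of the
extensions to $\Mb_g$.
\item[b)] For $1\leq h\leq m$ there is a class
$\beta_h\in H^{2m-2h}(\Mb_{g-h,1})$ such that
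$$\ve_{g-h}\,(\kappa_m-\psi^h\beta_h)=0,$$
unique modulo the annihilator of $\ve_{g-h}$. Modulo the annihilator of
$\ve_h\otimes\ve_{g-h}$, the only corrections of $A=\kappa_m$ are
\begin{equation}\label{eqAh}
A_h=(1\otimes\beta_h)\sum_{i=0}^{h-1}(-\psi_1)^i\psi_2^{\,h-1-i}.
\end{equation}
\end{enumerate}
\end{theorem}

In particular, the cohomology class of the cycle in (iii) and the functional
in (iv) are independent of all choices, and they exist for every $m$ without
assuming (ii). Corollary \ref{proj} interprets the cycle as an orthogonal
projection.

These theorems fall short of Pixton's formulation in two respects. We prove
uniqueness of $A_h$ modulo the classes killed by $\ve_h\otimes\ve_{g-h}$.
This is all that matters for $Q$, but it is weaker than uniqueness modulo
relations on $\M_{h,1}\times\M_{g-h,1}$. Also, the corrections in Theorem
\ref{exist} are cohomology classes that we do not prove to be tautological.

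Both theorems rest on a hard Lefschetz theorem for the class $\psi$ on
$\Mb_{g,1}$, proved in Section \ref{secHL}. This class is not ample, so we
first use the universal Jacobian to replace it by an ample class on another
compactification. Section \ref{seccorr} constructs the corrections, and
Section \ref{secobs} obtains the sharpness of the threshold from Faber's
intersection numbers.

The last section gives a partial answer to (i).

\begin{theorem}\label{sandwich}
Let $g\geq3$ and $e=g-1-d\geq0$. Then
\begin{equation}\label{eqsand}
\FZ_g^e\ \subseteq\ V_{g,d}\ \subseteq\ \FZ_g^e+\FZ_{g-1}^e.
\end{equation}
For every $\delta>0$ there is $c>0$ such that
$$\dim V_{g,d}\leq \exp(-c\sqrt g)\,p(e)$$
whenever $e\leq(\frac23-\delta)g$ and $g$ is sufficiently large.
\end{theorem}

Thus, in genus $2m+1$, every element of $\Lambda_m$ has a detector, whereas
$\dim V_{2m+1,m}/p(m)$ tends to zero.

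\vskip 30pt
\section{Hard Lefschetz for the cotangent class}\label{secHL}

For $g\geq1$ define
$$N_g=H^*(\Mb_{g,1})/\{\alpha:\ve_g\alpha=0\},$$
graded by cohomological degree. The class $\ve_g$ has codimension $2g-1$,
and $\dim\Mb_{g,1}=3g-2$. Hence $N_g^i=0$ for $i>2g-2$, and by Poincar\'e
duality the pairing
\begin{equation}\label{eqPD}
N_g^i\times N_g^{2g-2-i}\longrightarrow\QQ,\qquad
(\alpha,\beta)\longmapsto\int_{\Mb_{g,1}}\ve_g\alpha\beta
\end{equation}
is perfect.

We need one result from Hodge theory, the descent lemma of
\cite[Lemma 1.16]{CKS}. Its formulation for K\"ahler manifolds is in
\cite[Section 3]{Ca}. Put
$$s_{p,q}=(\sqrt{-1})^{p-q}(-1)^{(p+q)(p+q-1)/2},$$
so that $s_{p-1,q-1}=-s_{p,q}$.

\begin{lemma}{\bf (Cattani--Kaplan--Schmid)}\label{descent}
Let $P$ be a smooth projective variety of dimension $N$, let $\xi$ be a nef
class and $\eta$ an ample class on $P$, and let $i,k\geq0$.
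\begin{enumerate}
\item[a)] Multiplication by $\eta^k$ is a bijection from
$\xi^iH^{N-i-k}(P)$ to $\xi^iH^{N-i+k}(P)$.
\item[b)] Let $x\in H^{p,q}(P)$ with $p+q=N-i-k$ and $\xi^i\eta^{k+1}x=0$.
Then
$$s_{p,q}\int_P\xi^i\eta^k\,x\bar x\geq0,$$
with equality only if $\xi^ix=0$.
\end{enumerate}
\end{lemma}

The next proposition is a consequence of this lemma, and we claim no novelty
for it. The passage to a projective bundle goes back to Bloch and Gieseker
\cite{BG}. Related results for Chern and Schur classes are due to Ross and
Toma \cite{RT} and to Larson and Stapledon \cite{LS}.

\begin{proposition}\label{nef}
Let $Y$ be a smooth projective variety of dimension $n$, let $F$ be a nef
vector bundle of rank $r\geq1$ on $Y$, and let $L$ be an ample class. If
$\alpha\in H^{n-r-k}(Y)$ and $L^kc_r(F)\alpha=0$, then $c_r(F)\alpha=0$.
\end{proposition}

\begin{proof}
Let $P=\mathbb P(F\oplus\mathcal O)$ be the bundle of rank one quotients. It
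has dimension $N=n+r$. The class $\xi=c_1(\mathcal O(1))$ is nef, and
$\eta=\xi+L$ is ample. We have
$$H^*(P)=H^*(Y)[\xi]/(\xi U),\qquad U=\sum_{i=0}^r(-1)^ic_i(F)\xi^{r-i}.$$
Reducing modulo $\xi$, we see that for $\gamma\in H^*(Y)$,
\begin{equation}\label{eqthom}
\gamma U\in\xi H^*(P)\quad\Longleftrightarrow\quad c_r(F)\gamma=0.
\end{equation}

We may use complex coefficients and assume that $\alpha$ has pure Hodge
type. Then $u=\alpha U$ has some type $(p,q)$ with $p+q=N-k$. Moreover,
$$\xi u=0,\qquad \eta^ku=L^ku\in\xi H^*(P).$$
It follows that
\begin{equation}\label{eqiso}
\int_P\eta^k\,u\bar u=0.
\end{equation}

Since $\eta^{k+1}u\in\xi H^{N+k}(P)$, Lemma \ref{descent}(a) with $i=1$
gives a class $w$ of type $(p-1,q-1)$ with
$\eta^{k+1}u=\eta^{k+1}\xi w$. Put $u_0=u-\xi w$. Then
$$\eta^{k+1}u_0=0,\qquad \xi^2\eta^{k+1}w=0.$$
From $\xi u=0$ and \eqref{eqiso} we get
$$
s_{p,q}\int_P\eta^k\,u_0\bar u_0
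=-s_{p-1,q-1}\int_P\xi^2\eta^k\,w\bar w.
$$
The right side is at most zero by Lemma \ref{descent}(b) with $i=2$. The
same statement with $i=0$ now forces $u_0=0$. So $\alpha U=\xi w$, and
\eqref{eqthom} gives $c_r(F)\alpha=0$.
\end{proof}

We next show that $\psi$ can be treated as an ample class once it is
multiplied by $\ve_g$. The proof uses the standard formula for the pull-back
of the theta class (see \cite{Ha, MB}) and its quadratic behaviour under
multiplication by an integer, as in Tate's construction of canonical
heights.

\begin{lemma}\label{ample}
Let $g\geq2$. There are a smooth projective variety $X$, a generically
finite surjective morphism $f:X\to\Mb_{g,1}$, and an ample class
$\ell\in H^2(X)$ such that
$$(\ell-f^*\psi)\,f^*\ve_g=0.$$
\end{lemma}

\begin{proof}
By \cite{KV} there is a finite surjective morphism $\overline S\to\Mb_g$
from a smooth projective variety. Let $\overline C\to\overline S$ be the
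corresponding stable curve, and let $C\to S$ be its part over $\M_g$. Then
$C$ is smooth and quasi-projective. Let $\kappa$ denote the pull-back of the
class $\kappa_1$ of $\Mb_g$. It is ample on $S$ by \cite{Co}.

We first prove that $\psi$ is ample on $C$. Let $J\to S$ be the relative
Jacobian, and let $\Theta$ be the pull-back to $J$ of the Poincar\'e bundle
along the graph of the principal polarization. It is relatively ample, and
$[n]^*\Theta=n^2\Theta$. Choose $b>0$ such that $\Theta+b\kappa$ is ample on
$J$. The morphism
$$\iota:C\longrightarrow J,\qquad x\longmapsto(2g-2)x-K$$
is finite, because it is proper and nonconstant on each fibre.

Let $\pi:C\times_SC\to C$ be a projection, with relative canonical class $K$
and diagonal $\Delta$. Along the section defined by a divisor of relative
degree zero, $\Theta$ pulls back to minus the Deligne self-pairing of the
divisor \cite{MB}. We have $\pi_*\Delta^2=-\psi$, $\pi_*(\Delta K)=\psi$ and
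$\pi_*K^2=\kappa$. Hence, in $\operatorname{Pic}(C)\otimes\QQ$,
$$
\iota^*\Theta=-\pi_*\bigl((2g-2)\Delta-K\bigr)^2=4g(g-1)\psi-\kappa.
$$
Pulling back $\Theta+b\kappa$ by the finite morphism $[n]\circ\iota$, we
find that
$$4g(g-1)n^2\psi-(n^2-b)\kappa$$
is ample on $C$. Take $n^2>b$ and add the semiample class $(n^2-b)\kappa$.
This shows that $\psi$ is ample on $C$.

Embed $C$ as a locally closed subvariety of a projective space by a multiple
of $\psi$, and let $Z$ be its closure. By Hironaka's theorem, a sequence of
blow-ups of $Z$ with centres disjoint from $C$ gives a smooth projective
variety $X$ on which the rational map to $\overline C$ is a morphism. Let
$f$ be the composite $X\to\overline C\to\Mb_{g,1}$. It sends $X\setminus C$
into the boundary.

The morphism $X\to Z$ has a relatively ample divisor supported on
$X\setminus C$. Adding a large multiple of the hyperplane class and
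rescaling, we obtain an ample $\QQ$-divisor class $\ell$ on $X$ that
restricts to $\psi$ on $C$. So $\ell-f^*\psi$ is a rational combination of
prime divisors $W\subseteq X\setminus C$.

Each such $W$ has a generically finite cover by a smooth projective variety
$W'$ whose map to $\Mb_{g,1}$ factors through a gluing map. Then $\ve_g$
pulls back to zero on $W'$, and $[W]\,f^*\ve_g=0$ by the projection formula.
\end{proof}

\begin{theorem}\label{HL}
For all $g\geq1$ and $k\geq0$, multiplication by $\psi^k$ is an isomorphism
$$N_g^{g-1-k}\longrightarrow N_g^{g-1+k}.$$
\end{theorem}

\begin{proof}
The ring $N_1=\QQ$ is concentrated in degree zero, so assume $g\geq2$. By
\eqref{eqPD} it suffices to prove injectivity. Let
$\alpha\in H^{g-1-k}(\Mb_{g,1})$ satisfy $\ve_g\psi^k\alpha=0$.

Take $X,f,\ell$ from Lemma \ref{ample}. Let $Y=X\times\mathbb P^1$, and let
$\zeta$ be the pull-back of the point class of $\mathbb P^1$. The Hodge
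bundle is nef \cite{Ko}, so
$$F=f^*\mathbb E\oplus\bigl(f^*\mathbb E\boxtimes\mathcal O(1)\bigr)$$
is a nef bundle of rank $2g$ on $Y$. Omitting pull-backs from the notation,
$$c_{2g}(F)=\lambda_g(\lambda_g+\lambda_{g-1}\zeta)=\ve_g\zeta.$$
The class $L=\ell+\zeta$ is ample, and Lemma \ref{ample} gives
$$L^kc_{2g}(F)\alpha=\psi^k\ve_g\alpha\,\zeta=0.$$
Since $\dim Y-2g=g-1$, Proposition \ref{nef} yields
$f^*(\ve_g\alpha)\,\zeta=0$. As $f^*$ is injective, $\ve_g\alpha=0$.
\end{proof}

\begin{corollary}\label{tensor}
Let $1\leq h<g$. The map
\begin{equation}\label{eqD}
\psi_1+\psi_2:(N_h\otimes N_{g-h})^{2e-2}\longrightarrow
(N_h\otimes N_{g-h})^{2e}
\end{equation}
is injective if $2e\leq g-1$ and surjective if $2e\geq g-1$.
\end{corollary}

\begin{proof}
By Theorem \ref{HL}, $N_h$ is a finite-dimensional
$\mathfrak{sl}_2$-module in which $\psi$ is the raising operator and $N_h^i$
has weight $i-h+1$. In the tensor product the raising operator is
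$\psi_1+\psi_2$, and the source of \eqref{eqD} is the space of weight
$2e-g$. The raising operator from weight $a$ to weight $a+2$ is injective
for $a\leq-1$ and surjective for $a\geq-1$.
\end{proof}

\vskip 30pt
\section{Computing boundary corrections}\label{seccorr}

If $2h=g$, let $\tau$ be the involution exchanging the factors of $X_h$.
Given classes $A_h$, put
$$
\widetilde A_h=\begin{cases}A_h,&2h<g,\\ A_h+\tau^*A_h,&2h=g.\end{cases}
$$
By the K\"unneth formula, $N_h\otimes N_{g-h}$ is the quotient of $H^*(X_h)$
by the annihilator of $\ve_h\otimes\ve_{g-h}$. The following lemma is
Pixton's boundary computation \cite[Section 3]{Pi2}, read in this quotient.

\begin{lemma}\label{criterion}
The class $Q$ in \eqref{eqQ} depends only on $A$ and on the images of the
$\widetilde A_h$ in $N_h\otimes N_{g-h}$. It is a detector if and only if
\begin{equation}\label{eqcrit}
j_h^*A=(\psi_1+\psi_2)\widetilde A_h\quad\text{in }N_h\otimes N_{g-h}
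\end{equation}
for all $1\leq h\leq g/2$.
\end{lemma}

\begin{proof}
By \eqref{eqsplit} and the projection formula,
$$
\lambda_g\lambda_{g-2}\,(j_h)_*A_h
=(j_h)_*\bigl((\ve_h\otimes\ve_{g-h})A_h\bigr).
$$
If $2h=g$, we also have $(j_h)_*A_h=\frac12(j_h)_*\widetilde A_h$. This
proves the first assertion.

The condition $j_0^*Q=0$ is automatic. For $h,k\geq1$, compute
$j_h^*(j_k)_*A_k$ by the excess intersection formula for boundary strata
\cite[Appendix A]{GrP}. Graphs with two edges contribute push-forwards along
gluing maps to $X_h$, and these are killed by $\ve_h\otimes\ve_{g-h}$.
Graphs with one edge occur only for $k=h$, and they contribute
$-(\psi_1+\psi_2)\widetilde A_h$. Therefore
$$
j_h^*Q=(\ve_h\otimes\ve_{g-h})
\bigl(j_h^*A-(\psi_1+\psi_2)\widetilde A_h\bigr),
$$
which proves the second assertion.
\end{proof}

\begin{proposition}\label{surj}
If $2e\geq g-1$, every class $A\in H^{2e}(\Mb_g)$ is admissible.
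\end{proposition}

\begin{proof}
By Corollary \ref{tensor} there are classes $Y_h\in H^{2e-2}(X_h)$ with
$j_h^*A=(\psi_1+\psi_2)Y_h$ in $N_h\otimes N_{g-h}$. For $2h<g$ take
$A_h=Y_h$. For $2h=g$ take $A_h=\frac12Y_h$. In the latter case
\eqref{eqcrit} holds because $j_h^*A$, $\psi_1+\psi_2$ and
$\ve_h\otimes\ve_h$ are invariant under $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $2e\leq g-1$. By Corollary \ref{tensor}, equation \eqref{eqcrit}
determines the image of each $\widetilde A_h$ in $N_h\otimes N_{g-h}$. So
$Q(A)$ is unique by Lemma \ref{criterion}, and it is linear in $A$.

Suppose that $A$ restricts to zero on $\M_g$. The kernel of this restriction
is the sum of the Gysin images from the normalized boundary components
\cite[Corollaire 8.2.8]{De}. Thus
$$A=\sum_{0\leq h\leq g/2}(j_h)_*Y_h$$
for some classes $Y_h$. Taking $A_h=-Y_h$ for $h\geq1$ gives
$Q=\lambda_g\lambda_{g-2}(j_0)_*Y_0=0$. Hence $Q(A)=0$, which proves the
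first assertion of the theorem.

Now let $g=2m+1$ and $e=m$. By Proposition \ref{surj}, $Q(A)$ is defined for
every $A$. Write $\widehat A=A+\sum(j_h)_*A_h$ for a corrected class. A
detector pairs to zero with every push-forward from the boundary, so
$$
B(A,A')=\int_{\Mb_g}Q(A)\,\widehat{A'}
=\int_{\Mb_g}\lambda_g\lambda_{g-2}\,\widehat A\,\widehat{A'}.
$$
This is symmetric. It depends only on the restriction of $A$ to $\M_g$, and
by symmetry the same holds for $A'$. Composing with the cycle class map
proves (a).

For (b), Theorem \ref{HL} says that
$$\psi^h:N_{g-h}^{2m-2h}\longrightarrow N_{g-h}^{2m}$$
is an isomorphism. This gives the existence and uniqueness of $\beta_h$.
Since $h\leq m$, both $\kappa_m$ and $\psi^h$ vanish in $N_h$ for degree
reasons. Hence, in $N_h\otimes N_{g-h}$,
$$
j_h^*\kappa_m=\kappa_m\otimes1+1\otimes\kappa_m
=(1\otimes\beta_h)\bigl(\psi_2^h-(-\psi_1)^h\bigr).
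$$
The right side is $\psi_1+\psi_2$ times the class \eqref{eqAh}. That class
is therefore the unique solution of \eqref{eqcrit}.
\end{proof}

\begin{corollary}\label{proj}
Let $g=2m+1$. Equip $H^{2m}(\Mb_g)$ with the bilinear form
$(x,y)\mapsto\int\lambda_g\lambda_{g-2}\,xy$, and let $\mathcal B$ be the
subspace of classes that vanish on $\M_g$. Then
$$
H^{2m}(\Mb_g)=\mathcal B+\mathcal B^\perp,\qquad
\lambda_g\lambda_{g-2}\,(\mathcal B\cap\mathcal B^\perp)=0,
$$
and $Q(A)$ is $\lambda_g\lambda_{g-2}$ times any projection of $A$ to
$\mathcal B^\perp$ along $\mathcal B$.
\end{corollary}

\begin{proof}
The space $\mathcal B$ is the sum of the Gysin images. By Poincar\'e duality
on the sources of the gluing maps, $x\in\mathcal B^\perp$ if and only if
$\lambda_g\lambda_{g-2}x$ pulls back to zero under all of them. The
assertions now follow from Proposition \ref{surj} and Theorem \ref{unique}.
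\end{proof}

\vskip 30pt
\section{Obstructions from Faber's intersection numbers}\label{secobs}

The integral of $\ve_g\psi^{g-1}$ over $\Mb_{g,1}$ is nonzero \cite{Fa}. For
a class $\alpha$ on $\Mb_{g,n}$, write
$$
\langle\alpha\rangle_g=\int_{\Mb_{g,n}}\ve_g\alpha\ \Big/
\int_{\Mb_{g,1}}\ve_g\psi^{g-1},\qquad
\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g
=\langle\psi_1^{k_1}\cdots\psi_n^{k_n}\rangle_g.
$$
Brackets containing kappa classes are taken on $\Mb_{g,1}$. We use the
two-point case of Faber's intersection number formula \cite{Fa} (see
\cite{GeP, LX, BS} for proofs):
\begin{equation}\label{eqfaber}
\langle\tau_k\tau_l\rangle_g=\frac{(2g-1)!!}{(2k-1)!!\,(2l-1)!!},
\qquad k+l=g,\quad k,l\geq1.
\end{equation}
This number is greater than $1$. The push-forward formulae for kappa classes
\cite{AC} and the string equation give
\begin{equation}\label{eqkappa}
\langle\kappa_a\psi^k\rangle_g=\langle\tau_k\tau_{a+1}\rangle_g,\qquad
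\langle\kappa_{g-1}\rangle_g=1,
\end{equation}
and, for $a+b=g-1$ with $a,b\geq1$,
\begin{equation}\label{eqkk}
\langle\kappa_a\kappa_b\rangle_g
=\langle\tau_a\tau_{b+1}\rangle_g+\langle\tau_{a+1}\tau_b\rangle_g-1.
\end{equation}

\begin{proposition}\label{obstruct}
If $0\leq2e\leq g-2$, then $\kappa_e$ is not admissible.
\end{proposition}

\begin{proof}
For $e=0$ there are no corrections, and $\kappa_0=2g-2$ violates
\eqref{eqcrit}. Assume $e\geq1$. By Lemma \ref{criterion} it suffices to
find $h\leq g/2$ and $t\in N_h\otimes N_{g-h}$ with
$$(\psi_1+\psi_2)t=0,\qquad \langle t\cdot j_h^*\kappa_e\rangle\neq0.$$
Here the bracket is the tensor product of $\langle\ \rangle_h$ and
$\langle\ \rangle_{g-h}$.

Suppose first that $2e<g-2$. Put $h=e+1$ and $h'=g-h$, so that $h'>h$. Let
$$t=\sum_{i=0}^{h-1}(-\psi_1)^i\psi_2^{\,h'-1-i}.$$
Then
$$(\psi_1+\psi_2)t=\psi_2^{h'}-(-\psi_1)^h\psi_2^{h'-h}=0$$
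for degree reasons. Only the term $i=0$ pairs with $\kappa_e\otimes1$, and
only the term $i=h-1$ pairs with $1\otimes\kappa_e$. By \eqref{eqkappa},
$$
\langle t\cdot j_h^*\kappa_e\rangle
=1+(-1)^e\langle\tau_{h'-h}\tau_h\rangle_{h'}.
$$
This is nonzero by \eqref{eqfaber}.

Suppose next that $g=2e+2$. Put $h=e$ and $h'=e+2$. On $\Mb_{h',1}$ let
$$
\gamma=\kappa_1-c\,\psi,\qquad
c=\langle\tau_e\tau_2\rangle_{h'}=\frac{(2e+3)(2e+1)}3.
$$
The class $\gamma\psi^e$ lies in the top degree of $N_{h'}$ and has bracket
zero, so it vanishes by \eqref{eqPD}. Also $\psi^e=0$ in $N_h$. Therefore
$$t=(1\otimes\gamma)\sum_{i=0}^{e-1}(-\psi_1)^i\psi_2^{\,e-1-i}$$
is killed by $\psi_1+\psi_2$. Since $\kappa_e=0$ in $N_h$,
$$
\langle t\cdot j_h^*\kappa_e\rangle
=(-1)^{e-1}\langle\kappa_e\gamma\rangle_{h'}.
$$
Equations \eqref{eqfaber}--\eqref{eqkk} give
$\langle\kappa_e\psi\rangle_{h'}=2e+3$ and
$\langle\kappa_e\kappa_1\rangle_{h'}=c+2e+2$. Hence
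$$\langle\kappa_e\gamma\rangle_{h'}=(2e+2)(1-c),$$
which is nonzero because $c\geq5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Proposition \ref{surj} shows that (a) implies (b). Clearly (b) implies (c).
Proposition \ref{obstruct} shows that (c) implies (a).
\end{proof}

\vskip 30pt
\section{Proof of Theorem \ref{sandwich}}

We begin by recalling the relations involved. Define
$$
C_0(T)=\sum_{i\geq0}\frac{(6i)!}{(3i)!(2i)!}T^i,\qquad
C_1(T)=\sum_{i\geq0}\frac{6i+1}{6i-1}\,\frac{(6i)!}{(3i)!(2i)!}T^i,
$$
and $C_{j+3}=TC_j$. Introduce a variable $p_j$ for each $j\geq1$ with
$j\not\equiv2\pmod3$. Below, $\sigma$ denotes a partition with such parts,
and $p^\sigma$ is the corresponding monomial. Put
$$
\Psi=C_0+\sum_jp_jC_j,\qquad
\log\Psi=\sum_{i\geq0}\gamma_i(p)T^i,\qquad
E=\exp\Bigl(-\sum_{i\geq0}\gamma_i(p)\kappa_iT^i\Bigr).
$$

The space $\FZ_g^e$ is spanned by the coefficients $[E]_{T^ep^\sigma}$, with
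$\kappa_0=2g-2$, for which $3e-g-1-|\sigma|$ is even and nonnegative
\cite{PP}. The $3$-spin relations \cite{Pi1, PPZ, Ja} restrict on $\M_{h,1}$
to the polynomials
\begin{equation}\label{eqpointed}
[E\cdot C_a(\psi T)]_{T^kp^\sigma},\qquad\kappa_0=2h-1,
\end{equation}
where $a\geq0$, $a\not\equiv2\pmod3$, and $3k-h-1-|\sigma|-a$ is even and
nonnegative. Let $\mathcal Q_h$ be the quotient of
$\QQ[\psi,\kappa_1,\kappa_2,\dots]$ by the ideal they generate. By
definition, $A\in V_{g,d}$ when the equations \eqref{eqcrit} can be solved
in the rings $\mathcal Q_h\otimes\mathcal Q_{g-h}$, with $j_h^*$ given by
$\kappa_i\mapsto\kappa_i\otimes1+1\otimes\kappa_i$.

The first inclusion in \eqref{eqsand} is Pixton's \cite[Section 4]{Pi2}. To
prove the second, let $U_s^e\subseteq\Lambda_e$ be the span of all
$[E]_{T^ep^\sigma}$ with $|\sigma|\leq s$, without any parity condition.

The scalar $\kappa_0$ enters $E$ only through the factor
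$(1-p_1)^{-\kappa_0}$. Changing $\kappa_0$ therefore changes
$[E]_{T^ep^\sigma}$ by a combination of coefficients with smaller
$|\sigma|$. So $U_s^e$ is independent of $\kappa_0$. The generators of
$\FZ_g^e$ and $\FZ_{g-1}^e$ together use each $\sigma$ with
$|\sigma|\leq3e-g$ exactly once. Induction on $|\sigma|$ now gives
\begin{equation}\label{eqU}
U^e_{3e-g}=\FZ_g^e+\FZ_{g-1}^e.
\end{equation}

For $i\geq1$, the derivation
$$
\partial_i=\frac{\partial}{\partial p_{3i}}
+\sum_jp_j\frac{\partial}{\partial p_{j+3i}}
$$
satisfies $\partial_i\Psi=T^i\Psi$, and hence $\partial_iE=-\kappa_iT^iE$.
Comparing coefficients, we obtain
\begin{equation}\label{eqideal}
\kappa_i\,U_s^k\subseteq U_{s+3i}^{k+i}.
\end{equation}

Let $A\in V_{g,d}$, and consider the equation \eqref{eqcrit} for $h=1$. Send
all elements of positive degree in $\mathcal Q_1$ to zero, and set
$\psi_2=0$. We find that $A$ lies in the ideal generated by the polynomials
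\eqref{eqpointed} of genus $g-1$, evaluated at $\psi=0$. Such a polynomial
of degree $k$ is $C_a(0)[E]_{T^kp^\sigma}$ with $|\sigma|\leq3k-g$, so it
lies in $U^k_{3k-g}$. By \eqref{eqideal}, $A\in U^e_{3e-g}$. With
\eqref{eqU}, this proves \eqref{eqsand}.

It remains to estimate the dimension. Put $s=3e-g$. If $s<0$, then
$V_{g,d}=0$, so assume $s\geq0$. We use the elementary bound
$\prod_{i\geq1}(1-\exp(-iy))^{-1}\leq\exp(\pi^2/6y)$ for $y>0$. For every
$x>0$, the number of $\sigma$ with $|\sigma|\leq s$ is at most
$$
\frac{\exp(sx)}{1-\exp(-x)}\prod_{i\geq1}\bigl(1-\exp(-3ix)\bigr)^{-2}
\leq\frac{1}{1-\exp(-x)}\exp\Bigl(sx+\frac{\pi^2}{9x}\Bigr).
$$
Taking $x=\pi/(3\sqrt{s+1})$ gives
$$\dim V_{g,d}\leq\exp\Bigl(\frac{2\pi}3\sqrt s+O(\log g)\Bigr).$$
If $g/3\leq e\leq(\frac23-\delta)g$, then $s\leq(\frac32-\delta')e$ for some
$\delta'>0$ depending only on $\delta$. On the other hand, the
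Hardy--Ramanujan formula gives
$$p(e)=\exp\Bigl(\frac{2\pi}3\sqrt{3e/2}+O(\log g)\Bigr).$$
Comparing the two estimates finishes the proof of Theorem \ref{sandwich}.

\medskip

The next statement explains why $V_{g,d}$ is nevertheless large in low
genus.

\begin{proposition}\label{gorenstein}
Assume that the $\lambda_h\lambda_{h-1}$ pairing on $\mathcal Q_h$ is
perfect for all $1\leq h<g$. If $2e\geq g-1$, then
$$V_{g,d}=\Lambda_e=\FZ_g^e+\FZ_{g-1}^e.$$
\end{proposition}

\begin{proof}
By assumption, the natural map $\mathcal Q_h\to N_h$ is injective, and the
parts of $\mathcal Q_h$ of codimensions $i$ and $h-1-i$ have the same
dimension. For $2i\leq h-1$, multiplication by $\psi^{h-1-2i}$ between them
is injective by Theorem \ref{HL}, hence bijective. The proofs of Corollary
\ref{tensor} and Proposition \ref{surj} now apply with $\mathcal Q_h$ in
place of $N_h$. This gives the first equality, and \eqref{eqsand} gives the
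second.
\end{proof}

\begin{example}
Let $g=5$ and $m=2$. On $\M_{3,1}$ we have $\kappa_2=\psi^2$, because
$R^2(\M_3)=0$. So $\beta_2=1$. On $\M_{4,1}$, the relation
\eqref{eqpointed} with $k=2$, $a=1$ and $\sigma=\emptyset$ is
$$5\kappa_1^2-72\kappa_2+14\kappa_1\psi-91\psi^2=0.$$
The relation $3\kappa_1^2=32\kappa_2$ on $\M_4$ \cite{Fa} pulls back to
$$3(\kappa_1-\psi)^2=32(\kappa_2-\psi^2).$$
Eliminating $\kappa_1^2$, we find $\kappa_2=\psi\,(\frac97\kappa_1-8\psi)$,
which determines $\beta_1$. By Theorem \ref{unique}, the unique detector of
$\kappa_2$ is
$$
Q(\kappa_2)=\lambda_5\lambda_3\Bigl(\kappa_2
+(j_1)_*\bigl(\tfrac97\,(1\otimes\kappa_1)-8\psi_2\bigr)
+(j_2)_*(\psi_2-\psi_1)\Bigr).
$$
\end{example}

\begin{remark}
For $g=25$ and $d=12$ there are $74$ partitions $\sigma$ with
$|\sigma|\leq11$. So \eqref{eqsand} gives $\dim V_{25,12}\leq74<77=p(12)$,
which is consistent with the $67$-dimensional solution space computed in
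\cite{Pi2}. Already in this genus, Theorem \ref{exist} provides detectors
for kappa polynomials that the search with $3$-spin relations cannot use. We
have not determined the rank of the form $B$, and question (iv) is not
settled here. It can now be stated without reference to (ii) and (iii): is
$B(\kappa_m,\,\cdot\,)$ nonzero on the kernel of Faber's pairing in
$R^m(\M_{2m+1})$ for every $m\geq12$?
\end{remark}

\end{document}
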